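\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[2]{\renewcommand{\theinnerass}{#1}\begin{innerass}[#2]}{\end{innerass}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ov}{\overline}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
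\newcommand{\caln}{\mathcal{N}}
\newcommand{\wconv}{\stackrel{d}{\longrightarrow}}
\newcommand{\pconv}{\stackrel{\P}{\longrightarrow}}
\numberwithin{equation}{section}

\title{A Short Proof of Local Asymptotic Normality\\ for Stationary Gaussian Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Chong and Mies on local asymptotic normality and efficient likelihood estimation for triangular arrays of stationary Gaussian time series. The proof covers their assumptions in full, including nondiagonal rate matrices and spectral densities that are not uniformly integrable. It obtains the Fisher information from a second difference of Toeplitz log-determinants, which are controlled by Jensen's inequality. Trace approximations for products of Toeplitz matrices and their inverses are not needed. When one estimate is replaced by the strong Szeg\H{o} theorem, the same argument works under weaker assumptions. As an illustration, we treat mildly integrated autoregressions at every polynomial rate.
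\end{abstract}

\bigskip
\noindent\emph{Keywords:} Fisher information; local asymptotic normality; maximum likelihood estimator; mildly integrated process; Szeg\H{o}'s theorem; Toeplitz determinant

\section{Introduction}

The likelihood of a stationary Gaussian time series is explicit, but it contains the inverse of a Toeplitz matrix, which is hard to analyze when the spectral density has a pole or a zero. For a fixed spectral density of this kind, \cite{Dahlhaus1989} and \cite{LRR2012} studied the maximum likelihood estimator, and \cite{Cohen2013} the \emph{local asymptotic normality (LAN)} of the model; see also \cite{TYZ2025}. In high-frequency problems the spectral density changes with the sample size $n$, and \cite{BF2018} discovered that the rate matrices $R_n$ may then have to be nondiagonal. \cite{CM2025} established a general LAN theorem for such \emph{arrays}. The LAN property at $\theta_0$, with invertible information matrix $I(\theta_0)$, identifies the best possible risk: all estimators $\widehat\theta_n$ obey
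\begin{equation}\label{eq:minimax}
\lim_{s\to\infty}\liminf_{n\to\infty}\sup_{\|R_n^{-1}(\theta-\theta_0)\|\le s}\E^n_\theta\bigl[\ell(R_n^{-1}(\widehat\theta_n-\theta))\bigr]\ge \E[\ell(Z)],\qquad Z\sim\caln(0,I(\theta_0)^{-1}),
\end{equation}
whenever the loss $\ell\ge0$ is symmetric, quasi-convex and $o(e^{\epsilon\|z\|^2})$ at infinity for each $\epsilon>0$ \citep[Section~II.12]{IH1981}.

The purpose of this paper is to give a simpler proof of the theorem of \cite{CM2025}, restated as Theorem~\ref{thm:LAN} below. Their proof starts from error bounds for traces of products of Toeplitz matrices \citep{LP2004,Takabatake2022}. It extends these to products with inverses, by means of a corrected and generalized version of an operator norm lemma of \cite{Dahlhaus1989}, and then controls the Hessian of the log-likelihood by chaining. We use none of these results. Two observations take their place.

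First, the Fisher information can be read off from determinants. Let $T_n(h)$ be the Toeplitz matrix of $h$, and let
\begin{equation}\label{eq:E}
\cale_n(h)=\log\det T_n(h)-\frac n{2\pi}\int_{-\pi}^\pi\log(2\pi h(\la))\,d\la
\end{equation}
be the error in Szeg\H{o}'s approximation. With $A=T_n(f)^{-1/2}T_n(g)T_n(f)^{-1/2}$ and $\sup|tg/f|<1$, we have the identity
\begin{equation}\label{eq:key}
\cale_n(f+tg)+\cale_n(f-tg)-2\cale_n(f)=\log\det(\Id-t^2A^2)-\frac n{2\pi}\int_{-\pi}^\pi\log\Bigl(1-\frac{t^2g^2}{f^2}\Bigr)d\la .
\end{equation}
To leading order, the right-hand side is $-t^2$ times the difference between $\tr(A^2)$ and $\frac n{2\pi}\int(g/f)^2$, which is the difference that has to be shown to vanish. In a LAN expansion, $g/f$ is polynomially small, so $t$ may be polynomially \emph{large}. A crude bound on $\cale_n$ is therefore enough, and Jensen's inequality provides one.

Second, all matrices can be normalized by the covariance at $\theta_0$. The normalized covariance is then asymptotically affine in the local parameter. Given this, the LAN expansion and the statements about the estimator require only the first derivative of the log-likelihood.

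Several ingredients are borrowed. The lower bound on Toeplitz determinants and the passage between determinants and traces are classical \citep{Kac1954,GS1958}. The matrix $T_n(1/f)$ has served as an approximate inverse since \cite{Whittle1953}, notably in \cite{Dahlhaus1989}. Comparing the operator and Frobenius norms of normalized covariance derivatives is a standard route to LAN; see \cite{Cohen2013} and, for specific arrays, \cite{CS2026} and \cite{CSZ2026}. Sobolev inequalities are a familiar source of uniformity in likelihood theory \citep{Yoshida2011}. Pointwise bounds like \eqref{eq:W1} below, and the fact that a trigonometric polynomial of degree $n$ cannot concentrate on an interval much shorter than $1/n$, also occur in \cite{CM2025}. A low-frequency truncation different from ours is used by \cite{SW2026} for random fields. What we believe to be new is the use of \eqref{eq:key} with a large step $t$.

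The method also gives more. Substituting the strong Szeg\H{o} theorem for our elementary bound on $\cale_n$ removes the most restrictive hypothesis of \cite{CM2025}. This is Theorem~\ref{thm:ext}, on which the proof of Theorem~\ref{thm:LAN} does not depend.

Section~\ref{sec:LAN} states the results and Section~\ref{sec:ex} gives an application. Appendix~\ref{app:reg} records the extended assumption of \cite{CM2025}, and Appendix~\ref{app:cor} treats the application. The proofs of the theorems are contained in Appendices~\ref{app:tools} and~\ref{app:proofs}.

\section{The LAN Theorem for Gaussian Arrays}\label{sec:LAN}

Let $\Theta\subset\R^M$ be open and fix $\theta_0\in\Theta$. Write $\Gamma$ for the set of even integrable functions on $(-\pi,\pi)\setminus\{0\}$, and put $T_n(h)=(\int_{-\pi}^\pi e^{i(k-j)\la}h(\la)\,d\la)_{k,j=1}^n$ for $h\in\Gamma$. Under $\P^n_\theta$, we observe $X_n\sim\caln(0,T_n(f_n^\theta))$, where $f_n^\theta\in\Gamma$ is positive. The log-likelihood and the spectral approximation to the Fisher information are
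\begin{align*}
l_n(\theta)&=-\frac n2\log(2\pi)-\frac12\log\det T_n(f_n^\theta)-\frac12X_n^\top T_n(f_n^\theta)^{-1}X_n,\\
I_n(\theta)&=\frac n{4\pi}\int_{-\pi}^\pi\frac{\nabla f_n^\theta(\la)\nabla f_n^\theta(\la)^\top}{f_n^\theta(\la)^2}\,d\la .
\end{align*}
The symbols $\nabla$, $D^2$ and $\partial_\beta$ (with $\beta$ a multi-index) denote derivatives in $\theta$, and a prime on a function of $\la$ denotes the derivative in $\la$. We write $\|\cdot\|$ for the Euclidean norm on $\R^M$ and the induced matrix norm. Throughout,
\[
f_n=f_n^{\theta_0},\qquad \rho_n=\|R_n\|.
\]
The next two assumptions are those of \cite{CM2025}.

\begin{assumption}{1}{Information}\label{ass:1}
The matrices $R_n$ and $I(\theta_0)$ in $\R^{M\times M}$ are invertible, $n^\epsilon\rho_n\to0$ for some $\epsilon>0$, and
\begin{equation}\label{eq:info1}
\sup_{\|\theta-\theta_0\|\le n^{-\delta}}\|R_n^\top I_n(\theta)R_n-I(\theta_0)\|\to0\qquad\text{for each }\delta>0.
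\end{equation}
Each small $\eta>0$ admits a constant $K$ and a neighborhood $U$ of $\theta_0$ such that, for $\theta\in U$, $|\beta|\le1$ and large $n$,
\begin{equation}\label{eq:info2}
\int_{-\pi}^\pi|\la|^{-\eta}\,\frac{\|\partial_\beta R_n^\top\nabla f_n^\theta(\la)\|^2+\|\partial_\beta R_n^\top D^2f_n^\theta(\la)\|^2}{f_n^\theta(\la)^2}\,d\la\le Kn^{-1+\eta}.
\end{equation}
\end{assumption}

Given $c>0$, $\al\in\R$ and $L:(0,\infty)\to(0,\infty)$, let $\Gamma_1(c,\al,L)$ consist of the continuously differentiable $h\in\Gamma$ with
\[
|h(\la)|+|\la h'(\la)|\le cL(\epsilon)|\la|^{-\al-\epsilon}\qquad(0<|\la|<\pi,\ \epsilon>0).
\]

\begin{assumption}{2}{Regularity}\label{ass:2}
For some $m,q\in\N$, some $L$ and all $|\beta|\le3$, there are decompositions
\begin{equation}\label{eq:decomp}
\begin{aligned}
\partial_\beta f_n^\theta&=\sum_{i=1}^mf^\theta_{n,i,\beta},& f^\theta_{n,i,\beta}&\in\bigcap_{k=1}^q\Gamma_1(c_{i,k}(n,\theta),\al_{i,k}(\theta),L),\\
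\frac1{f_n^\theta}&=\sum_{k=1}^q\ov f^\theta_{n,k},& \ov f^\theta_{n,k}&\in\bigcap_{i=1}^m\Gamma_1(1/\ov c_{i,k}(n,\theta),-\ov\al_{i,k}(\theta),L),
\end{aligned}
\end{equation}
in which $\ov\al_{i,k}=\al_{i,k}$. Each $\eta>0$ admits a constant $K$ and a neighborhood $U$ of $\theta_0$ such that, for all $i,k,n$ and $\theta,\theta'\in U$,
\[
|\al_{i,k}(\theta)|<1,\quad|\al_{i,k}(\theta)-\al_{i,k}(\theta')|\le\eta,\quad\frac{c_{i,k}(n,\theta)}{\ov c_{i,k}(n,\theta)}\le Kn^\eta,\quad\frac{c_{i,k}(n,\theta)}{c_{i,k}(n,\theta')}\le Kn^\eta.
\]
\end{assumption}

Their alternative Assumption~\ref{ass:2E}, which permits exponents above $1$, is stated in Appendix~\ref{app:reg}.

\begin{theorem}[\citealp{CM2025}]\label{thm:LAN}
Let Assumption~\ref{ass:1} hold, together with Assumption~\ref{ass:2} or~\ref{ass:2E}. Put $\xi_n=R_n^\top\nabla l_n(\theta_0)$. Under $\P^n_{\theta_0}$, we have $\xi_n\wconv\caln(0,I(\theta_0))$ and, for every compact $\calh\subset\R^M$,
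\begin{equation}\label{eq:LAN}
\sup_{a\in\calh}\Bigl|l_n(\theta_0+R_na)-l_n(\theta_0)-a^\top\xi_n+\tfrac12a^\top I(\theta_0)a\Bigr|\pconv0.
\end{equation}
There are random vectors $\widehat\theta_n\in\Theta$ such that $\P^n_{\theta_0}(\nabla l_n(\widehat\theta_n)=0)\to1$ and, under $\P^n_{\theta_0}$,
\begin{equation}\label{eq:MLE}
R_n^{-1}(\widehat\theta_n-\theta_0)\wconv\caln(0,I(\theta_0)^{-1}).
\end{equation}
They are asymptotically efficient: equality holds in \eqref{eq:minimax}.
\end{theorem}

As in \cite{CM2025}, $\widehat\theta_n$ is a root of the likelihood equation near $\theta_0$ and need not be a global maximizer. The proof of Theorem~\ref{thm:LAN} is given in Appendices~\ref{app:tools} and~\ref{app:proofs}. Except in one place, it uses only the following consequence of the regularity assumptions.

\begin{assumption}{2W}{Weak Regularity}\label{ass:2W}
The density $f_n^\theta(\la)$ is twice continuously differentiable in $\theta$ near $\theta_0$, and $\partial_\beta f_n^\theta$ is continuously differentiable in $\la\neq0$ for $|\beta|\le2$. Each $\eta>0$ admits a neighborhood $U$ of $\theta_0$ such that, for large $n$,
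\begin{equation}\label{eq:W1}
|\partial_\beta f_n^\theta(\la)|+|\la(\partial_\beta f_n^\theta)'(\la)|\le(n/\la)^\eta f_n(\la)\qquad(\theta\in U,\ |\beta|\le2,\ 0<\la<\pi).
\end{equation}
In addition, for some $r>0$, some $\gamma\in(0,1)$ and all large $n$,
\begin{equation}\label{eq:W2}
f_n(\mu)\le n^r\mu^{-\gamma}f_n(\la)\qquad(0<\mu\le1/n\le\la<\pi).
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:ext}
All conclusions of Theorem~\ref{thm:LAN} remain valid under Assumptions~\ref{ass:1} and~\ref{ass:2W}.
\end{theorem}

\section{An Application}\label{sec:ex}

Let $X_n$ consist of $n$ consecutive values of the stationary autoregression
\[
X^{(n)}_t=(1-c\tau_n)X^{(n)}_{t-1}+\sigma\varepsilon_t,
\]
with independent standard normal $\varepsilon_t$, a known positive sequence $\tau_n\to0$, and $\theta=(c,\sigma^2)\in(0,\infty)^2$. This is the mildly integrated model of \cite{PM2007}. Corollary~3 of \cite{CM2025} gives the LAN property when $\tau_n^{-1}=O(n^\al)$ with $\al<\frac15$, and that paper leaves $\al\in[\frac15,1)$ open. Theorem~\ref{thm:ext} covers the whole range.

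\begin{corollary}\label{cor}
If $\tau_n^{-1}=O(n^\al)$ for some $\al<1$, the conclusions of Theorem~\ref{thm:LAN} hold at every $\theta_0$, with $R_n=\diag((n\tau_n)^{-1/2},n^{-1/2})$ and $I(\theta)=\diag(1/(2c),1/(2\sigma^4))$.
\end{corollary}

\appendix

\section{The Extended Regularity Assumption}\label{app:reg}

\begin{assumption}{2E}{Extended Regularity}\label{ass:2E}
The decompositions \eqref{eq:decomp} hold for $|\beta|\le3$, now with arbitrary real exponents $\al_{i,k}(\theta)$ and $\ov\al_{i,k}(\theta)$. To each pair $(i,k)$ are assigned indices $i',i^*\in\{1,\dots,m\}$ and $k',k^*\in\{1,\dots,q\}$. For each small $\eta>0$ and some $r>0$ and $\iota\in(0,1)$, there are a constant $K$ and a neighborhood $U$ of $\theta_0$ such that, for all $i,k,n$ and $\theta,\theta'\in U$,
\begin{gather}
\al_{i,k'}(\theta)=\ov\al_{i',k}(\theta),\qquad|\al_{i,k}(\theta)-\al_{i,k}(\theta')|\le\eta,\qquad
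\frac{c_{i,k'}(n,\theta)}{\ov c_{i',k}(n,\theta)}\vee\frac{c_{i,k}(n,\theta)}{c_{i,k}(n,\theta')}\le Kn^\eta,\label{eq:E1}\\
\al_{i,k^*}(\theta)\le\ov\al_{i^*,k}(\theta),\qquad\al_{i,k^*}(\theta)<1,\qquad\ov\al_{i^*,k}(\theta)>-1,\label{eq:E2}\\
\frac{c_{i,k^*}(n,\theta)}{\ov c_{i^*,k}(n,\theta)}\le K\rho_n^{-1/2+\iota},\label{eq:E3}\\
\min_k\ov\al_{i',k}(\theta)<1,\qquad(Kn^r)^{-1/2}\le\ov c_{i,k}(n,\theta)\le(Kn^r)^{1/2}.\label{eq:E4}
\end{gather}
\end{assumption}

We never use \eqref{eq:E4}. Condition \eqref{eq:E3} is what causes the restriction $\al<\frac15$ mentioned in Section~\ref{sec:ex}. The proof of Lemma~\ref{lem:ass} below yields Assumption~\ref{ass:2W} even if the right-hand side of \eqref{eq:E3} is replaced by an arbitrary power of $n$.

\section{Proof of Corollary~\ref{cor}}\label{app:cor}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:ext}. All bounds are uniform for $\theta$ in a compact neighborhood of $\theta_0$ and large $n$. We have $f_n^\theta=\sigma^2/(2\pi\psi)$ with
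\[
\psi(\la)=c^2\tau_n^2+2(1-c\tau_n)(1-\cos\la)\asymp\tau_n^2+\la^2 .
\]
Put $w_n(\la)=\tau_n+\tau_n^2/(\tau_n^2+\la^2)\le2$. Then $|\partial_c^j\psi|\le Kw_n\psi$ for $j\ge1$, and $|\la\,\partial_c^j\psi'|\le K\psi$ for $j\ge0$. This gives \eqref{eq:W1}. Condition \eqref{eq:W2} follows from $\sup f_n/\inf f_n\le K\tau_n^{-2}$.

If $\partial_\beta$ contains a derivative in $c$, then $|\partial_\beta f_n^\theta|\le Kw_nf_n^\theta$. Hence the integral in \eqref{eq:info2} is at most
\[
\frac Kn\int_{-\pi}^\pi|\la|^{-\eta}\Bigl(1+\frac{w_n(\la)^2}{\tau_n}\Bigr)d\la\le\frac Kn\,\tau_n^{-\eta}\le Kn^{-1+\eta}.
\]
Finally, $\partial_c\log f_n^\theta(\la)=-2\tau_n\sum_{k\ge1}(1-c\tau_n)^{k-1}\cos(k\la)$. By Parseval's identity,
\[
R_n^\top I_n(\theta)R_n=\diag\Bigl(\frac1{c(2-c\tau_n)},\frac1{2\sigma^4}\Bigr),
\]
which implies \eqref{eq:info1}. Also, $\rho_n=O(n^{-(1-\al)/2})$.
\end{proof}

\section{Technical Tools}\label{app:tools}

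From here on, $K$ is a constant that may change between occurrences and may depend on $\eta$, but not on $n$. We write $n^{o(1)}$ for a sequence that is $O(n^\eta)$ for every $\eta>0$. By Assumption~\ref{ass:1}, $\rho_n^cn^{o(1)}\to0$ for every $c>0$. The operator and Frobenius norms are $\|\cdot\|_\op$ and $\|\cdot\|_F$, and $o_F(1)$ stands for a matrix whose Frobenius norm tends to zero.

Since $x^\top T_n(h)x=\int_{-\pi}^\pi h(\la)|\sum_kx_ke^{ik\la}|^2d\la$, and each entry of $T_n(h)$ is bounded by $\int|h|$, we have
\begin{equation}\label{eq:T}
h_1\le h_2\ \Rightarrow\ T_n(h_1)\le T_n(h_2),\qquad T_n(1)=2\pi\,\Id,\qquad\|T_n(h)\|_F\le n\int_{-\pi}^\pi|h|\,d\la .
\end{equation}

\subsection{Consequences of the Regularity Assumptions}

\begin{lemma}\label{lem:ass}
Under the hypotheses of Theorem~\ref{thm:LAN}, Assumption~\ref{ass:2W} holds. Moreover, $\gamma\in(0,1)$ can be chosen so that, for every $\eta>0$ and large $n$,
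\begin{equation}\label{eq:ratio}
\frac{f_n(\la)}{f_n(\mu)}\vee\frac{f_n(\mu)}{f_n(\la)}\le\rho_n^{-1}\Bigl(\frac n\mu\Bigr)^\eta\Bigl(\frac\la\mu\Bigr)^\gamma\qquad(0<\mu\le\la<\pi).
\end{equation}
\end{lemma}

\begin{proof}
Under Assumption~\ref{ass:2}, set $i'=i^*=i$ and $k'=k^*=k$. In both cases, \eqref{eq:E1} and \eqref{eq:E2} then hold, and $c_{i,k^*}/\ov c_{i^*,k}\le Kn^\eta\rho_n^{-1/2}$.

Multiply the first line of \eqref{eq:decomp} at $\theta$ by the second line at $\theta_0$. In the $(i,k)$th term, use the bounds with indices $k'$ and $i'$ and with $\epsilon=\eta$. By \eqref{eq:E1}, for $\theta$ near $\theta_0$ and $|\beta|\le3$,
\[
\frac{|\partial_\beta f_n^\theta(\la)|+|\la(\partial_\beta f_n^\theta)'(\la)|}{f_n(\la)}\le K\sum_{i,k}\frac{c_{i,k'}(n,\theta)}{\ov c_{i',k}(n,\theta_0)}\la^{\al_{i,k'}(\theta_0)-\al_{i,k'}(\theta)-2\eta}\le Kn^{2\eta}\la^{-3\eta}.
\]
As $\eta$ is arbitrary, \eqref{eq:W1} follows, and the case $|\beta|=3$ shows that the second derivatives are continuous in $\theta$. By \eqref{eq:W1}, $\|I_n(\theta_0)\|\le n^{1+o(1)}$. So \eqref{eq:info1} forces $\rho_n\ge1/n$ for large $n$.

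Next use the indices $k^*$ and $i^*$, with everything evaluated at $\theta_0$. By \eqref{eq:E2}, the interval $[\al_{i,k^*},\ov\al_{i^*,k}]$ contains a point $\gamma_{i,k}\in(-1,1)$. For $x,y\in(0,\pi)$, therefore,
\[
\frac{f_n(x)}{f_n(y)}\le K\sum_{i,k}\frac{c_{i,k^*}}{\ov c_{i^*,k}}\,x^{-\al_{i,k^*}-\eta}\,y^{\ov\al_{i^*,k}-\eta}\le Kn^\eta\rho_n^{-1/2}(xy)^{-\eta}\sum_{i,k}\Bigl(\frac yx\Bigr)^{\gamma_{i,k}}.
\]
For any $\gamma\in(\max_{i,k}|\gamma_{i,k}|,1)$, this gives \eqref{eq:ratio}. Taking $\eta$ small and using $\rho_n\ge1/n$, it also gives \eqref{eq:W2} with $r=2$.
\end{proof}

\subsection{Approximation of the Fisher Information}

For $h\in\Gamma$, define $A_n(h)=T_n(f_n)^{-1/2}T_n(h)T_n(f_n)^{-1/2}$. The following is the only asymptotic statement about Toeplitz matrices that we need.

\begin{proposition}\label{prop}
Assume the hypotheses of Theorem~\ref{thm:LAN}. Let $\theta_n\to\theta_0$, and let $g_n$ be a linear combination of the functions $\partial_\beta f_n^{\theta_n}$, $|\beta|\le2$, with coefficients of order $O(\rho_n)$. Then
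\[
\|A_n(g_n)\|_\op\to0,\qquad\|A_n(g_n)\|_F^2=(1+o(1))\,\frac n{2\pi}\int_{-\pi}^\pi\frac{g_n(\la)^2}{f_n(\la)^2}\,d\la+o(1).
\]
\end{proposition}

We prove it in Section~\ref{sec:prop}.

\section{Proofs}\label{app:proofs}

\subsection{A Determinant Bound}

Recall $\cale_n$ from \eqref{eq:E}. For $\gamma\in[0,1)$, put $C_\gamma=\int_0^1x^{-\gamma}(\log x)^2(1-x)^{-2}dx<\infty$.

\begin{lemma}\label{lem:det}
Let $h=e^V\in\Gamma$, where $V$ is constant on $(0,\delta]$ for some $\delta\in(0,\pi)$. Suppose that, for $0<\mu<\la<\pi$,
\[
\textup{(a)}\quad|V(\la)-V(\mu)|\le b\log(\la/\mu),\qquad\qquad\textup{(b)}\quad e^{|V(\la)-V(\mu)|}\le\kappa(\la/\mu)^\gamma .
\]
Then $0\le\cale_n(h)\le C_\gamma\kappa b^2\log(\pi/\delta)$ for all $n$. The lower bound does not require \textup{(b)}.
\end{lemma}

\begin{proof}
By (a), $V$ is bounded. Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $T_n(h)/2\pi$, and let $p_j(\la)=\frac1{2\pi}|\sum_kv_{jk}e^{ik\la}|^2$. The $p_j$ are probability densities on $(-\pi,\pi)$ with $\sum_jp_j=n/2\pi$, and the eigenvalues are $\int hp_j$. Jensen's inequality gives
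\[
\log\det\frac{T_n(h)}{2\pi}=\sum_{j=1}^n\log\int hp_j\,d\la\ge\frac n{2\pi}\int\log h\,d\la ,
\]
that is, $\cale_n(h)\ge0$. Likewise, $\cale_n(1/h)\ge0$. The matrix $T_n(h)T_n(1/h)/4\pi^2$ has positive eigenvalues, and $\log x\le x-1$. Hence
\[
\cale_n(h)\le\cale_n(h)+\cale_n(1/h)=\log\det\frac{T_n(h)T_n(1/h)}{4\pi^2}\le\frac{\tr(T_n(h)T_n(1/h))-\tr(T_n(1)^2)}{4\pi^2}.
\]
By the definition of $T_n$, we have $\tr(T_n(h_1)T_n(h_2))=\iint h_1(\la)h_2(\mu)F_n(\la-\mu)\,d\la\,d\mu$, where
\begin{equation}\label{eq:fejer}
F_n(\la-\mu)=\Bigl|\sum_{k=1}^ne^{ik(\la-\mu)}\Bigr|^2\le\frac1{\sin^2((\la-\mu)/2)}\le\frac{\pi^2}{(|\la|-|\mu|)^2}.
\end{equation}
Write $v=V(\la)-V(\mu)$. Symmetrizing in $(\la,\mu)$, and then using \eqref{eq:fejer}, the evenness of $V$ and $e^v+e^{-v}-2\le v^2e^{|v|}$, we get
\[
\cale_n(h)\le\frac1{8\pi^2}\iint_{(-\pi,\pi)^2}(e^v+e^{-v}-2)F_n(\la-\mu)\,d\mu\,d\la\le\int_\delta^\pi\!\int_0^\la\frac{v^2e^{|v|}}{(\la-\mu)^2}\,d\mu\,d\la .
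\]
By (a), (b) and the substitution $\mu=x\la$, the inner integral is at most $C_\gamma\kappa b^2/\la$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}\label{sec:prop}

\begin{proof}
By \eqref{eq:W1}, for every $\eta>0$ and large $n$,
\begin{equation}\label{eq:g}
|g_n(\la)|+|\la g_n'(\la)|\le K\rho_n(n/|\la|)^\eta f_n(\la).
\end{equation}

\emph{Step 1: Removing the singularity.} Put $\delta=n^{-(r+2)/(1-\gamma)}\le n^{-2}$ and define
\[
f(\la)=f_n(|\la|\vee\delta),\qquad g(\la)=g_n(|\la|\vee\delta),\qquad A=T_n(f)^{-1/2}T_n(g)T_n(f)^{-1/2}.
\]
Let $m_n=\inf_{1/n\le\la<\pi}f_n(\la)$, which is positive by \eqref{eq:W2}. By \eqref{eq:T},
\[
T_n(f_n)\ge m_n\bigl(T_n(1)-T_n(\mathbf 1_{[-1/n,1/n]})\bigr)\ge(2\pi-2)m_n\Id,\qquad\text{so}\qquad\|A_n(h)\|_F\le\frac n{m_n}\int|h|\,d\la
\]
for all $h\in\Gamma$. The functions $f_n-f$ and $g_n-g$ vanish for $|\la|>\delta$. For $|\la|\le\delta$, they are bounded by $Km_nn^{r+\eta}|\la|^{-\gamma-\eta}$, by \eqref{eq:W2} and \eqref{eq:g}. For small $\eta$, it follows that
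\begin{gather*}
\|A_n(f_n-f)\|_F+\|A_n(g_n-g)\|_F\le Kn^{1+r+\eta}\delta^{1-\gamma-\eta}=Kn^{-1}(n/\delta)^\eta\to0,\\
n\int\bigl|(g_n/f_n)^2-(g/f)^2\bigr|\,d\la\le Kn\delta\,(n/\delta)^{2\eta}\to0 .
\end{gather*}
With $W=T_n(f)^{1/2}T_n(f_n)^{-1/2}$, the first line says that $W^\top W=\Id+o_F(1)$ and $A_n(g_n)=W^\top AW+o_F(1)$. In either norm, the norm of $A_n(g_n)$ is thus $1+o(1)$ times that of $A$, plus $o(1)$. So it suffices to prove the two assertions for $A$, $f$ and $g$.

\emph{Step 2: The second difference.} Since $\delta$ is a fixed power of $n$, \eqref{eq:g} and the monotonicity in \eqref{eq:T} give
\[
\|A\|_\op\le\sup|g/f|\le\rho_nn^{o(1)}\to0 .
\]
This is the first assertion. Now take $t=\rho_n^{-3/4}$, so that $t\|A\|_\op\le t\sup|g/f|\to0$. For large $n$, each $h\in\{f,f+tg,f-tg\}$ lies between $f/2$ and $2f$. By \eqref{eq:W1} and \eqref{eq:g}, it satisfies $|\la h'(\la)|\le n^{o(1)}h(\la)$ on $(\delta,\pi)$, which gives condition (a) of Lemma~\ref{lem:det} with $b=n^{o(1)}$. By \eqref{eq:ratio}, condition (b) holds with $\kappa=\rho_n^{-1}n^{o(1)}$. Hence
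\begin{equation}\label{eq:Ebound}
0\le\cale_n(h)\le\rho_n^{-1}n^{o(1)}.
\end{equation}
Because $\det T_n(f\pm tg)=\det T_n(f)\det(\Id\pm tA)$, identity \eqref{eq:key} holds. On its right-hand side, apply $\log(1-x)=-(1+O(x))x$ to the eigenvalues of $t^2A^2$ and to the values of $t^2g^2/f^2$, all of which are nonnegative and uniformly $o(1)$. Dividing by $t^2$ and using \eqref{eq:Ebound}, we obtain
\[
\biggl|(1+o(1))\|A\|_F^2-(1+o(1))\frac n{2\pi}\int\frac{g^2}{f^2}\,d\la\biggr|\le\frac{\rho_n^{-1}n^{o(1)}}{t^2}=\rho_n^{1/2}n^{o(1)}\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LAN}}\label{sec:proofLAN}

\begin{proof}
Replacing $R_n$ by $R_nI(\theta_0)^{-1/2}$ is a fixed linear change of the local parameter $a$ and affects only the constants in the assumptions. We may therefore assume that $I(\theta_0)=\Id$. In this proof, $\partial_j$ denotes $\partial/\partial a_j$.

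\emph{Step 1: The covariance is asymptotically affine.} Let $S(a)=A_n(f_n^{\theta_0+R_na})$, so that $S(0)=\Id$. By \eqref{eq:W2}, the bound in \eqref{eq:W1} is integrable when $\eta<1-\gamma$. On any fixed ball and for large $n$, the map $S$ is therefore twice continuously differentiable, with derivatives taken under the integral sign. Put $A_j=\partial_jS(0)$. For $d\in\R^M$, Proposition~\ref{prop} with $g_n=d^\top R_n^\top\nabla f_n^{\theta_0}$, together with \eqref{eq:info1}, gives $\|\sum_jd_jA_j\|_\op\to0$ and $\|\sum_jd_jA_j\|_F^2\to2\|d\|^2$. By polarization,
\begin{equation}\label{eq:Aj}
\|A_j\|_\op\to0,\qquad\tr(A_jA_k)\to2\cdot\mathbf 1_{\{j=k\}}.
\end{equation}
Next, let $(a_n)$ be bounded, $\theta_n=\theta_0+R_na_n$ and $g_n=(R_n^\top D^2f_n^{\theta_n}R_n)_{jk}$. By \eqref{eq:W1}, $f_n^{\theta_n}\le(n/|\la|)^{\eta/2}f_n$ for large $n$. So \eqref{eq:info2} gives, for small $\eta$,
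\[
n\int\frac{g_n^2}{f_n^2}\,d\la\le\rho_n^2n^{1+\eta}\int|\la|^{-\eta}\frac{\|R_n^\top D^2f_n^{\theta_n}\|^2}{(f_n^{\theta_n})^2}\,d\la\le K\rho_n^2n^{2\eta}\to0 .
\]
By Proposition~\ref{prop}, $\partial_j\partial_kS(a_n)=A_n(g_n)=o_F(1)$. As $(a_n)$ was arbitrary, Taylor's formula shows that, uniformly on bounded sets of $a$,
\begin{equation}\label{eq:S}
\partial_jS(a)=A_j+o_F(1),\qquad S(a)=\Id+\sum_ka_kA_k+o_F(1).
\end{equation}
In particular, $\|S(a)-\Id\|_\op\to0$. Since $\|A_j\|_F$ is bounded, we also have, with the same uniformity,
\begin{equation}\label{eq:B}
B_j(a):=S(a)^{-1}\,\partial_jS(a)\,S(a)^{-1}=A_j+o_F(1).
\end{equation}

\emph{Step 2: The LAN expansion.} Under $\P^n_{\theta_0}$, the vector $Y=T_n(f_n)^{-1/2}X_n$ is standard normal. For a symmetric matrix $B$ with eigenvalues $b_i$, let $Q(B)=Y^\top BY-\tr B$. If $\|B\|_\op\le\frac14$, then
\begin{equation}\label{eq:mgf}
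\log\E[e^{Q(B)}]=-\frac12\sum_i\bigl(\log(1-2b_i)+2b_i\bigr)=\bigl(1+O(\|B\|_\op)\bigr)\|B\|_F^2 .
\end{equation}
Applying this to $\pm B/(4\|B\|_F)$ shows that $\E|Q(B)|^p\le K_p\|B\|_F^p$ for all symmetric $B$ and all $p\ge1$.

The log-likelihood ratio $\Lambda_n(a)=l_n(\theta_0+R_na)-l_n(\theta_0)$ satisfies
\begin{align*}
\Lambda_n(a)&=-\tfrac12\log\det S(a)-\tfrac12Y^\top(S(a)^{-1}-\Id)Y,\\
\partial_j\Lambda_n(a)&=\tfrac12Q(B_j(a))-\tfrac12\tr\bigl(B_j(a)(S(a)-\Id)\bigr).
\end{align*}
Thus $\xi_{n,j}=\frac12Q(A_j)$. By \eqref{eq:Aj} and \eqref{eq:mgf}, $\E[e^{d^\top\xi_n}]\to e^{\|d\|^2/2}$ for all $d$, so $\xi_n\wconv\caln(0,\Id)$.

Let $G_n(a)=\Lambda_n(a)-a^\top\xi_n+\frac12\|a\|^2$. By \eqref{eq:Aj}--\eqref{eq:B}, the trace in the formula for $\partial_j\Lambda_n(a)$ equals $2a_j+o(1)$. Therefore
\[
\partial_jG_n(a)=\tfrac12Q(B_j(a)-A_j)+o(1),
\]
and this tends to zero in $L^p$ for every $p$, uniformly on bounded sets of $a$. Fix $p>M$ and $s>0$. Morrey's inequality \citep[Section~5.6.2]{Evans2010} states that
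\[
\sup_{\|a\|\le s}|G(a)-G(0)|^p\le K(p,s,M)\int_{\|a\|\le2s}\|\nabla G(a)\|^p\,da
\]
for every continuously differentiable $G$. Applying it to $G_n$, which vanishes at $0$, and taking expectations proves \eqref{eq:LAN}.

\emph{Step 3: The estimator.} For $s\in\N$ and large $n$, let $\widehat a_{n,s}$ be a measurable maximizer of $\Lambda_n$ on the ball $\{\|a\|\le s\}$. Let $\Pi_s$ be the nearest-point projection onto that ball. On the ball,
\[
\Lambda_n(a)=\tfrac12\|\xi_n\|^2-\tfrac12\|a-\xi_n\|^2+G_n(a),\qquad\|a-\xi_n\|^2\ge\|a-\Pi_s\xi_n\|^2+\|\Pi_s\xi_n-\xi_n\|^2 .
\]
So the inequality $\Lambda_n(\widehat a_{n,s})\ge\Lambda_n(\Pi_s\xi_n)$ yields
\begin{equation}\label{eq:argmax}
\|\widehat a_{n,s}-\Pi_s\xi_n\|^2\le4\sup_{\|a\|\le s}|G_n(a)|\pconv0 .
\end{equation}
If $s_n\to\infty$ slowly enough, \eqref{eq:argmax} remains true for $s=s_n$. Since $\xi_n$ is tight, $\widehat a_n=\widehat a_{n,s_n}$ then equals $\xi_n+o_\P(1)$ and is an interior maximizer with probability tending to one. As $R_n$ is invertible, $\widehat\theta_n=\theta_0+R_n\widehat a_n$ satisfies $\P^n_{\theta_0}(\nabla l_n(\widehat\theta_n)=0)\to1$ and \eqref{eq:MLE}.

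\emph{Step 4: Efficiency.} The limit law in \eqref{eq:MLE} is the one in \eqref{eq:minimax}. We verify that the risks converge as well. Let $a_n\to a$ and $\P_n'=\P^n_{\theta_0+R_na_n}$. By \eqref{eq:LAN}, $(\xi_n,\Lambda_n(a_n))\wconv(Z,a^\top Z-\frac12\|a\|^2)$ under $\P^n_{\theta_0}$. Le Cam's first and third lemmas \citep[Chapter~6]{vdV1998} state that $\P_n'$ is then contiguous to $\P^n_{\theta_0}$ and that $\xi_n\wconv Z+a$ under $\P_n'$. Under $\P_n'$, we thus have
\[
\widehat a_n-a_n\wconv Z,\qquad\widehat a_{n,s}-a_n\wconv\Pi_s(Z+a)-a .
\]
For $\|a\|\le s$, the second limit has norm at most $\|Z\|$. Since $\|\widehat a_{n,s}\|\le s$, it follows that
\[
\limsup_{n\to\infty}\sup_{\|a\|\le s}\E^n_{\theta_0+R_na}\bigl[e^{\|\widehat a_{n,s}-a\|^2/4}\bigr]\le\E\bigl[e^{\|Z\|^2/4}\bigr]=2^{M/2}\qquad\text{for each }s.
\]
We may therefore choose $s_n$ in Step~3 so slowly increasing that this supremum stays bounded for $s=s_n$. Then $\ell(\widehat a_n-a_n)$ is uniformly integrable under $\P_n'$ for every loss $\ell$ admitted in \eqref{eq:minimax}. Such an $\ell$ is continuous almost everywhere, because its discontinuities lie on the boundaries of the convex sets $\{\ell\le y\}$ with $y$ rational. Hence $\E^n_{\theta_0+R_na}[\ell(\widehat a_n-a)]\to\E[\ell(Z)]$ uniformly on bounded sets of $a$, which is equality in \eqref{eq:minimax}.
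\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

\begin{proof}
In Sections~\ref{sec:prop} and~\ref{sec:proofLAN}, the only fact used beyond Assumptions~\ref{ass:1} and~\ref{ass:2W} was \eqref{eq:ratio}. It served only to verify condition (b) of Lemma~\ref{lem:det}, and thereby the upper bound in \eqref{eq:Ebound}. We now obtain that bound from condition (a) alone.

The strong Szeg\H{o} theorem in its sharp form \citep{GI1971,Simon2005} states the following. If $V$ is real and both $V$ and $e^V$ are integrable, then $\cale_n(e^V)$ is nondecreasing in $n$ and converges to $\sum_{k\ge1}k|\widehat V_k|^2$, where $\widehat V_k=\frac1{2\pi}\int V(\la)e^{-ik\la}d\la$. Let $V$ be even and constant on $(0,\delta]$, and let it satisfy (a). By Parseval's identity and the last inequality in \eqref{eq:fejer},
\begin{align*}
\cale_n(e^V)\le\sum_{k\ge1}k|\widehat V_k|^2&=\frac1{32\pi^2}\iint_{(-\pi,\pi)^2}\frac{(V(\la)-V(\mu))^2}{\sin^2((\la-\mu)/2)}\,d\mu\,d\la\\
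&\le\frac14\int_\delta^\pi\!\int_0^\la\frac{b^2\log^2(\la/\mu)}{(\la-\mu)^2}\,d\mu\,d\la=\frac{C_0b^2}4\log\frac\pi\delta .
\end{align*}
For the three functions $h$ in \eqref{eq:Ebound}, this is $n^{o(1)}$. So \eqref{eq:Ebound} holds, and the rest of the proof is unchanged.
\end{proof}

\end{document}
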